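\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\rr}{\mathcal{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\e}{\varepsilon}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

\title[The structure theorem for directional cubes]{A short proof of the structure theorem for directional dynamical cubes}
\author{Claude}
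\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cabezas, Donoso and Maass that describes the minimal distal $\Z^d$-systems with the \emph{unique closing parallelepiped property}. The proof combines Ellis' theorem on distal systems with one elementary lemma about groups acting on cubes. It produces the same explicit extension as the original proof, now from an arbitrary base point, and it also gives the maximal factor with this property. Finally, we show by an example that for $d\geq 3$ the property does not pass to factors of general minimal systems.
\end{abstract}

\maketitle

\section{Introduction}

Cube structures entered ergodic theory with the work of Host and Kra \cite{HK} on multiple averages. Their topological version is due to Host, Kra and Maass \cite{HKM}, who characterized inverse limits of minimal nilsystems by the fact that each vertex of a cube is determined by the others. For commuting transformations, Host \cite{H} used cubes in which each direction has its own transformation. Donoso and Sun \cite{DS} studied the topological analogue for two transformations, and Cabezas, Donoso and Maass \cite{CDM} treated any number of them in the distal case. The aim of this article is to simplify the proof of the main theorem of \cite{CDM}.

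Let $d\geq 2$ and let $T_1,\ldots,T_d$ be commuting homeomorphisms of a compact metric space $X$. The set of \emph{directional cubes} is
\[
\QQ(X)=\overline{\left\{(T_1^{n_1\e_1}\cdots T_d^{n_d\e_d}x)_{\e\in\{0,1\}^d}\colon x\in X,\ (n_1,\ldots,n_d)\in\Z^d\right\}}\subseteq X^{2^d}.
\]
The system has the \emph{unique closing parallelepiped property} if no two elements of $\QQ(X)$ differ in exactly one coordinate. The cubes also define the \emph{$(T_1,\ldots,T_d)$-regionally proximal relation} $\rr(X)$, recalled in Section \ref{sec:relation}. (In \cite{CDM} both $\QQ$ and $\rr$ carry the subscript $T_1,\ldots,T_d$.) The theorem in question is the following.

\begin{theorem}[\cite{CDM}]\label{thm:main}
For a minimal distal $\Z^d$-system $(X,T_1,\ldots,T_d)$, the three conditions below are equivalent.
\begin{enumerate}[(1)]
\item $X$ has the unique closing parallelepiped property.
\item $\rr(X)$ is the diagonal $\Delta_X$.
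\item There are $\Z^d$-systems $Y$, $Y_j$ $(1\leq j\leq d)$ and $Y_{i,j}$ $(1\leq i<j\leq d)$ such that:
\begin{enumerate}[(i)]
\item $Y$ is a minimal distal extension of $X$ and a joining of $Y_1,\ldots,Y_d$, and $T_j$ is the identity on $Y_j$;
\item $Y_{i,j}$ is a factor of both $Y_i$ and $Y_j$, and $T_i$ and $T_j$ are the identity on it;
\item $Y$ is jointly relatively independent with respect to the systems $Y_{i,j}$.
\end{enumerate}
\end{enumerate}
\end{theorem}

As in \cite{CDM}, the systems in (3) are explicit. The extension $Y$ is the orbit closure of a constant cube $(x_0,\ldots,x_0)$ under the face transformations, and $Y_j$ and $Y_{i,j}$ are projections of $Y$ onto faces. They are the maximal factors of $Y$ on which $T_j$, respectively $T_i$ and $T_j$, act trivially. In \cite{CDM} the point $x_0$ is taken in a residual set, whereas here it is arbitrary. We also obtain (iii) in a stronger form: $Y$ is the whole fibre product of the $Y_j$ over the $Y_{i,j}$.

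The second theorem of \cite{CDM} follows along the way.

\begin{theorem}[\cite{CDM}]\label{thm:factor}
If $(X,T_1,\ldots,T_d)$ is minimal and distal, then $\rr(X)$ is a closed invariant equivalence relation, and $X/\rr(X)$ is the maximal factor of $X$ with the unique closing parallelepiped property.
\end{theorem}

The proof in \cite{CDM} builds cubes by gluing and inserting faces. It passes through several characterizations of $\rr(X)$, a theorem that lifts this relation through factor maps, and a nested induction for relative independence that relies on open maps and generic points. We replace these steps by Lemma \ref{lem:corner}, an algebraic statement about completing a cube with one missing vertex, and we use it twice. Applied in the enveloping group, it shows that $\rr(X)$ is the orbit relation of a subgroup. Applied in $X$, it gives the fibre product. The only outside result needed for Theorems \ref{thm:main} and \ref{thm:factor} is that the enveloping semigroup of a distal system is a group.

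The ingredients have precedents. The proof of Lemma \ref{lem:corner} is a cubical version of Moore's argument that simplicial groups are Kan complexes \cite{Mo}. Making a cube constant one face at a time is also the method by which Shao and Ye \cite[Theorem 6.4]{SY} lift regionally proximal pairs, and it is adapted in \cite[Section 5]{CDM}. For the usual, non-directional cubes of a minimal distal system, Glasner, Gutman and Ye proved that corners can be completed \cite[Theorem 7.10]{GGY}. Enveloping semigroups of cube actions are used in \cite{DS,GGY,CDM}, and higher order regionally proximal relations are described through subgroups by Qiu and Zhao \cite{QZ} and by \'Alvarez and Donoso \cite{AD}. The systems $Y$, $Y_j$, $Y_{i,j}$ and the observations in Lemmas \ref{lem:basic} and \ref{lem:joining} come from \cite{CDM}.

It is asked in \cite{CDM} whether the unique closing parallelepiped property passes to factors of minimal systems that are not distal. For $d=2$ it does, by \cite[Theorem 1.1]{DS}. We close with an example, independent of the proofs above, showing that this is the only such dimension.

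\begin{theorem}\label{thm:example}
For every $d\geq 3$ there is a minimal $\Z^d$-system that has the unique closing parallelepiped property and has a factor without it.
\end{theorem}

\subsection{Organization of the paper}
Section \ref{sec:prelim} fixes notation. In Section \ref{sec:cubes} we describe directional cubes through the enveloping group and prove the completion lemma. Section \ref{sec:relation} characterizes $\rr(X)$ and proves Theorem \ref{thm:factor}, and Section \ref{sec:structure} describes the extension $Y$. Theorem \ref{thm:main} is proved in Section \ref{sec:proof} and Theorem \ref{thm:example} in Section \ref{sec:example}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notions from topological dynamics}
A \emph{$\Z^d$-system} is a compact metric space with $d$ commuting homeomorphisms. These are called $T_1,\ldots,T_d$ in every system, and we write $T^{\bn}=T_1^{n_1}\cdots T_d^{n_d}$ for $\bn\in\Z^d$. A \emph{factor map} is a continuous equivariant surjection. An action is \emph{minimal} if all orbits are dense, and \emph{distal} if any two distinct points stay a positive distance apart along their orbits.

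A \emph{joining} of $Y_1,\ldots,Y_d$ is a closed invariant set $Y\subseteq Y_1\times\cdots\times Y_d$ that projects onto each $Y_j$. Suppose that each pair $Y_i,Y_j$ has a common factor $Y_{i,j}=Y_{j,i}$. Following \cite[Section 6]{CDM}, we call $Y$ \emph{jointly relatively independent} with respect to these factors if the following holds: whenever $(y_1,\ldots,y_d)\in Y$ and each $y_j'\in Y_j$ has the same image as $y_j$ in $Y_{i,j}$ for all $i\neq j$, we have $(y_1',\ldots,y_d')\in Y$.

The \emph{enveloping semigroup} of a group of homeomorphisms of a compact space $Z$ is its closure in $Z^Z$ for pointwise convergence. It is compact and closed under composition.

\begin{theorem}[Ellis \cite{E}; see {\cite[Chapter 5]{A}}]\label{thm:ellis}
If a group of homeomorphisms of a compact metric space acts distally, then its enveloping semigroup is a group.
\end{theorem}

We write $E(Y)$ for the enveloping semigroup of a $\Z^d$-system $Y$. If $\pi\colon Y\to X$ is a factor map, then $E(Y)$ acts on $X$ by $p\,\pi(y)=\pi(py)$. This is well defined: when $\pi(y)=\pi(y')$, the condition $\pi(py)=\pi(py')$ is closed in $p$ and holds for every $p=T^{\bn}$. For each $x\in X$ the map $p\mapsto px$ is continuous.

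\subsection{Vertices and faces}
We identify the vertices of $\{0,1\}^d$ with the subsets $\e$ of $[d]=\{1,\ldots,d\}$, and list the vertex $[d]$ last. For $\bn\in\Z^d$, let $\bn_\e$ be the result of replacing by $0$ the entries of $\bn$ outside $\e$. Thus $\QQ(X)$ is the closure of the set of points $(T^{\bn_\e}x)_\e$.

For a set $S$, let $S^{[d]}$ be the set of families $\bs=(s_\e)_{\e\subseteq[d]}$ in $S$, and let $s^{[d]}$ be the constant family with value $s$. The \emph{$j$-th lower face} consists of the vertices that do not contain $j$. The map
\[
r_j\colon S^{[d]}\to S^{[d]},\qquad (r_j\bs)_\e=s_{\e\setminus\{j\}},
\]
copies this face onto the opposite one. The maps $r_j$ commute, fix constant families and satisfy $r_jr_j=r_j$. If a group $H$ acts on $S$, then $H^{[d]}$ acts on $S^{[d]}$ coordinatewise, and
\begin{equation}\label{eq:mult}
r_j(g\bs)=r_j(g)\,r_j(\bs)\qquad\text{for } g\in H^{[d]},\ \bs\in S^{[d]}.
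\end{equation}
The lower faces cover every vertex except $[d]$, so
\begin{equation}\label{eq:agree}
\bs\text{ and }\bs'\text{ agree outside the vertex }[d]\iff r_j\bs=r_j\bs'\text{ for all } j.
\end{equation}

\section{Directional cubes and the enveloping group}\label{sec:cubes}

\subsection{Elementary properties}
The first two lemmas hold for all $\Z^d$-systems. We write $\triangle$ for symmetric difference.

\begin{lemma}\label{lem:basic}
The set $\QQ(X)$ is mapped into itself by each $r_j$ and by each reflection $\bx\mapsto(x_{\e\triangle\eta})_\e$, where $\eta\subseteq[d]$.
\end{lemma}

\begin{proof}
By continuity it is enough to consider a point $(T^{\bn_\e}x)_\e$. The map $r_j$ replaces $n_j$ by $0$. The reflection replaces $x$ by $T^{\bn_\eta}x$ and $\bn$ by $\bn-2\bn_\eta$.
\end{proof}

In particular, any vertex of a cube can be moved to any other by a reflection.

\begin{lemma}\label{lem:joining}
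Let $Y$ be a joining of systems $Y_1,\ldots,Y_d$, where $T_j$ is the identity on $Y_j$. Then $Y$ has the unique closing parallelepiped property.
\end{lemma}

\begin{proof}
In a cube $\by\in\QQ(Y)$, the points $y_\e$ and $y_{\e\triangle\{j\}}$ have the same component in $Y_j$. Indeed, this holds for the cubes $(T^{\bn_\e}y)_\e$ and passes to limits. So each vertex is determined by its $d$ neighbours.
\end{proof}

\subsection{Cube groups}
Let $Y$ be a minimal distal $\Z^d$-system, so that $E(Y)$ is a group. Define two subsets of $E(Y)^{[d]}$ by taking closures in the product topology:
\[
\F(Y)=\overline{\{(T^{\bn_\e})_\e\colon \bn\in\Z^d\}}\ \subseteq\
\G(Y)=\overline{\{(T^{\bm+\bn_\e})_\e\colon \bm,\bn\in\Z^d\}}.
\]

\begin{lemma}\label{lem:groups}
The sets $\F(Y)$ and $\G(Y)$ are subgroups of $E(Y)^{[d]}$, and each $r_j$ maps them into themselves. If $X$ is a factor of $Y$, then $\QQ(X)=\G(Y)\,x^{[d]}$ for every $x\in X$.
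\end{lemma}

\begin{proof}
Each set under a closure sign is a group of homeomorphisms of $Y^{[d]}$, and it acts distally because it does so in every coordinate. The coordinatewise action embeds the compact semigroup $E(Y)^{[d]}$ continuously in the space of self-maps of $Y^{[d]}$. Hence the two closures are the enveloping semigroups of these actions, and they are groups by Theorem \ref{thm:ellis}. They are stable under $r_j$, which is continuous and replaces $n_j$ by $0$.

By compactness, $\G(Y)\,x^{[d]}$ is the closure of the set of points $(T^{\bn_\e}T^{\bm}x)_\e$. This closure is $\QQ(X)$, since the points $T^{\bm}x$ are dense in $X$.
\end{proof}

\subsection{Completing a corner}
The next lemma is the main step. It involves no topology.

\begin{lemma}[Completion Lemma]\label{lem:corner}
Let a group $H$ act on a set $S$, let $s\in S$, and let $\Gamma$ be a subgroup of $H^{[d]}$ with $r_j\Gamma\subseteq\Gamma$ for all $j$. If $\by\in S^{[d]}$ satisfies $r_j\by\in\Gamma s^{[d]}$ for all $j$, then $\by$ agrees with some point of $\Gamma s^{[d]}$ outside the vertex $[d]$.
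\end{lemma}

\begin{proof}
We may replace $\by$ by $g\by$ for any $g\in\Gamma$: the hypothesis is preserved by \eqref{eq:mult}, and the conclusion is unaffected. We use this to make the lower faces constant, one after another.

Suppose that $r_i\by=s^{[d]}$ for all $i<j$, which is vacuous for $j=1$. Choose $h\in\Gamma$ with $h\,r_j\by=s^{[d]}$ and put $g=r_jh\in\Gamma$. Applying $r_j$ to this equation gives $g\,r_j\by=s^{[d]}$. For every $i\leq j$ we have $r_i\by=r_ir_j\by$, because $r_jr_j=r_j$ and because both sides equal $s^{[d]}$ when $i<j$. Therefore
\[
r_i(g\by)=r_i(g)\,r_i(r_j\by)=r_i(g\,r_j\by)=s^{[d]}\qquad\text{for all } i\leq j.
\]
After $d$ such replacements, $r_i\by=s^{[d]}$ for all $i$. By \eqref{eq:agree}, $\by$ then agrees with $s^{[d]}$ outside $[d]$.
\end{proof}

\section{The $(T_1,\ldots,T_d)$-regionally proximal relation as an orbit relation}\label{sec:relation}

\begin{definition}[\cite{CDM}]
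For $j\in[d]$, the relation $\rr_{T_j}(X)$ consists of the pairs $(z_\emptyset,z_{\{j\}})$, where $\bz\in\QQ(X)$ satisfies $z_{\e\cup\{j\}}=z_\e$ for every nonempty $\e\subseteq[d]\setminus\{j\}$. We put $\rr(X)=\bigcap_{j=1}^d\rr_{T_j}(X)$.
\end{definition}

These relations are closed and invariant, since $\QQ(X)$ is compact and invariant under the diagonal action. For a minimal distal system $Y$, consider the subgroup
\[
N(Y)=\{q\in E(Y)\colon(\id,\ldots,\id,q)\in\G(Y)\}
\]
of $E(Y)$. It describes the relation in $Y$ and in all its factors at once.

\begin{proposition}\label{prop:orbit}
Let $Y$ be a minimal distal $\Z^d$-system and let $X$ be a factor of $Y$, possibly $Y$ itself. For $x,x'\in X$ the following are equivalent.
\begin{enumerate}[(a)]
\item $x'\in N(Y)x$.
\item $(x,x')\in\rr(X)$.
\item There are $\bx,\bx'\in\QQ(X)$ that take the values $x$ and $x'$ at some vertex and agree at all other vertices.
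\end{enumerate}
\end{proposition}

\begin{proof}
(a) $\implies$ (b). By Lemma \ref{lem:groups}, $(x,\ldots,x,x')\in\QQ(X)$. A reflection moves $x'$ to the vertex $\{j\}$, and the resulting cube shows that $(x,x')\in\rr_{T_j}(X)$. This holds for every $j$.

(b) $\implies$ (c). If the cube $\bz$ shows that $(x,x')\in\rr_{T_1}(X)$, take $\bx=r_1\bz$, $\bx'=\bz$ and the vertex $\{1\}$.

(c) $\implies$ (a). After a reflection, the vertex is $[d]$. By Lemma \ref{lem:groups} we can write
\[
\bx=g\,x^{[d]},\qquad \bx'=gh\,x^{[d]},\qquad\text{with } g,h\in\G(Y).
\]
Let $\Gamma$ be the stabilizer of $x^{[d]}$ in $\G(Y)$. By \eqref{eq:mult}, $r_j\Gamma\subseteq\Gamma$ for all $j$. The cubes $hx^{[d]}=g^{-1}\bx'$ and $x^{[d]}=g^{-1}\bx$ agree outside $[d]$, so $r_jh\in\Gamma$ for all $j$, by \eqref{eq:mult} and \eqref{eq:agree}.

Apply Lemma \ref{lem:corner} to $E(Y)$ acting on itself by left multiplication, with $s=\id$ and $\by=h$. It gives $a\in\Gamma$ that agrees with $h$ outside $[d]$. The element $gha^{-1}g^{-1}$ of $\G(Y)$ therefore has the form $(\id,\ldots,\id,q)$, so $q\in N(Y)$. This element sends $\bx$ to $gha^{-1}x^{[d]}=ghx^{[d]}=\bx'$. At the vertex $[d]$ this reads $qx=x'$.
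\end{proof}

\begin{corollary}\label{cor:trivial}
A factor $X$ of a minimal distal system $Y$ has the unique closing parallelepiped property if and only if $\rr(X)=\Delta_X$, and if and only if $N(Y)$ acts trivially on $X$.
\end{corollary}

\begin{proof}
The three statements say that (c), (b) and (a), respectively, force $x=x'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:factor}]
By Proposition \ref{prop:orbit}, $\rr(X)$ is the orbit relation of the group $N(X)$, so it is an equivalence relation. Let $\pi\colon X\to W$ be a factor map. By Corollary \ref{cor:trivial}, $W$ has the unique closing parallelepiped property exactly when $\pi$ is constant on the orbits of $N(X)$, that is, exactly when $\pi$ factors through $X/\rr(X)$.
\end{proof}

\section{Structure of the face extension}\label{sec:structure}

Let $X$ be a minimal distal $\Z^d$-system and let $x_0\in X$ be any point. Put
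\[
\KK=\F(X)\,x_0^{[d]}=\overline{\{(T^{\bn_\e}x_0)_\e\colon\bn\in\Z^d\}}\subseteq\QQ(X),
\]
and let $\bn\in\Z^d$ act on $\KK$ by the face transformation $(T^{\bn_\e})_\e$. Apart from the constant coordinate at the vertex $\emptyset$, this is the system $\KK^{x_0}_{T_1,\ldots,T_d}$ of \cite{CDM}. By Lemma \ref{lem:groups} and \eqref{eq:mult}, $r_j\KK\subseteq\KK$ for all $j$.

For $I\subseteq[d]$, let $\pi_I$ be the projection onto the vertices disjoint from $I$, and put $\KK_I=\pi_I(\KK)$. This factor of $\KK$ is obtained by the same construction from the transformations $T_k$ with $k\notin I$. We write $\pi_j$, $\KK_j$ and $\KK_{i,j}$ when $I=\{j\}$ or $I=\{i,j\}$. Restriction of coordinates makes $\KK_{i,j}$ a factor of $\KK_i$ and of $\KK_j$, so we can form the fibre product
\[
P=\Big\{(u_1,\ldots,u_d)\in\prod_{j=1}^d\KK_j\colon u_i\text{ and }u_j\text{ have the same image in }\KK_{i,j}\text{ for all }i<j\Big\}.
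\]

\begin{proposition}\label{prop:structure}
With this notation:
\begin{enumerate}[(a)]
\item $\KK$ is a minimal distal extension of $X$.
\item $\KK_I$ is the maximal factor of $\KK$ on which all $T_i$ with $i\in I$ are the identity.
\item The map $(\pi_1,\ldots,\pi_d)$ sends $\KK$ onto $P$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The action is distal because it is distal in each coordinate. The orbit closure of any $\by\in\KK$ is $\F(X)\by$, which equals $\KK$ because $\F(X)$ is a group. The coordinate at the vertex $[d]$ is an equivariant map to $X$, and it is onto because $X$ is minimal.

(b) For $i\in I$, the $i$-th face transformation only moves vertices that contain $i$, so it is the identity on $\KK_I$. Let $\phi\colon\KK\to W$ be a factor map such that every $T_i$ with $i\in I$ is the identity on $W$. On the points $(T^{\bn_\e}x_0)_\e$ the map $r_i$ replaces $n_i$ by $0$. So for $i\in I$ we have $\phi\circ r_i=\phi$ on these points, and hence on $\KK$. It follows that $\phi=\phi\circ\prod_{i\in I}r_i$, and therefore $\phi(\by)$ depends only on $\pi_I(\by)$.

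(c) The image is clearly contained in $P$. Conversely, a point $(u_1,\ldots,u_d)\in P$ assigns values to the $d$ lower faces, and these values match where the faces overlap. Choosing any value at the vertex $[d]$, we get $\by\in X^{[d]}$ with $\pi_j(\by)=u_j$ for all $j$. Since $u_j\in\pi_j(\KK)$, we have $r_j\by\in r_j\KK\subseteq\KK$. Lemma \ref{lem:corner}, with $\Gamma=\F(X)$ and $s=x_0$, gives a point of $\KK$ that agrees with $\by$ outside $[d]$. Its image is $(u_1,\ldots,u_d)$.
\end{proof}

Since the factors of $\KK_i$ are factors of $\KK$, part (b) also shows that $\KK_{i,j}$ is the maximal factor of $\KK_i$, and likewise of $\KK_j$, on which $T_i$ and $T_j$ are the identity.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) $\iff$ (2). This is Corollary \ref{cor:trivial} with $Y=X$.

(3) $\implies$ (1). By (i) and Lemma \ref{lem:joining}, $Y$ has the unique closing parallelepiped property. By Corollary \ref{cor:trivial}, $N(Y)$ acts trivially on $Y$, and hence on its factor $X$. The same corollary now gives (1).

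(1) $\implies$ (3). Fix any $x_0\in X$ and take $Y=\KK$, $Y_j=\KK_j$ and $Y_{i,j}=\KK_{i,j}$. Two points of $\KK\subseteq\QQ(X)$ with the same image under $(\pi_1,\ldots,\pi_d)$ agree outside $[d]$, so they are equal by (1). By Proposition \ref{prop:structure}(c), this map is an isomorphism from $Y$ onto $P$, and $P$ is a joining of the $Y_j$. Parts (a) and (b) of that proposition give the rest of (i) and (ii). Finally, whether a point of $\prod_jY_j$ lies in $P$ depends only on the images of its coordinates in the systems $Y_{i,j}$. This is (iii).
\end{proof}

\section{An example without distality}\label{sec:example}

We code a rotation of the torus by a polytope. The polytope is chosen so that arbitrarily small boxes around one of its corners have exactly one vertex inside it.

\begin{proof}[Proof of Theorem \ref{thm:example}]
Let $1,\alpha_1,\ldots,\alpha_d$ be rationally independent, and write $\bn\alpha=(n_1\alpha_1,\ldots,n_d\alpha_d)\in\T^d$. Let $D\subseteq\T^2$ be the image of the closed triangle
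\[
\{(s,t)\in\mathbb{R}^2\colon t\leq 2s,\ s\leq 2t,\ s+t\leq 3/4\}.
\]
It lies in $[0,1/2]^2$ and meets the two coordinate circles only at the origin. Put
\[
W_j=\{\theta\in\T^d\colon(\theta_j,\theta_{j+1})\in D\}\quad(1\leq j<d),\qquad W=W_1\cap\cdots\cap W_{d-1}.
\]

We claim that \emph{the indicator function $1_W$ is constant near $\bn\alpha$ for every $\bn\neq 0$}. If no entry of $\bn$ is zero, then by rational independence no pair $(n_j\alpha_j,n_{j+1}\alpha_{j+1})$ lies on the boundary of $D$. Otherwise, for some $j$ exactly one of $n_j,n_{j+1}$ is zero, and then $\bn\alpha$ lies outside the closed set $W_j$. This proves the claim.

The boundaries of the $W_j$ have measure zero, so some orbit $\Theta=\{\theta^*+\bn\alpha\colon\bn\in\Z^d\}$ avoids all of them. For $\theta\in\Theta$ define $c_j(\theta)\in\{0,1\}^{\Z^d}$ by $c_j(\theta)(\bn)=1_{W_j}(\theta+\bn\alpha)$. Let $Y$ be the closure of the image of the map $(c_1,\ldots,c_{d-1})$, with the shift action. This map is continuous and equivariant on $\Theta$, and $\theta^*$ returns to each of its neighbourhoods along a syndetic subset of $\Z^d$. The same is then true of the image of $\theta^*$, so its orbit closure $Y$ is minimal \cite[Chapter 1]{A}.

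Let $Y_d$ be the projection of $Y$ to its first component, let $Y_1$ be the projection to the remaining components, and let the other $Y_j$ be single points. The set $W_1$ does not depend on $\theta_d$, because $d\geq 3$, and $W_2,\ldots,W_{d-1}$ do not depend on $\theta_1$. So $T_j$ is the identity on $Y_j$ for every $j$, and $Y$ has the unique closing parallelepiped property by Lemma \ref{lem:joining}.

Multiplying the $d-1$ components pointwise maps $Y$ onto a factor $X\subseteq\{0,1\}^{\Z^d}$. This factor contains the points $c(\theta)=(1_W(\theta+\bn\alpha))_{\bn\in\Z^d}$ for $\theta\in\Theta$. For each $k\geq 6$, use the density of $\Theta$ to choose $\theta^k\in\Theta$ and $\bm^k\in\Z^d$ such that all coordinates of $\theta^k$ lie in $(-1/k,0)$ and all coordinates of $\theta^k+\bm^k\alpha$ lie in $(1/k,2/k)$. The point $\theta^k+\bm^k_\e\alpha$ belongs to $W$ if $\e=[d]$. For any other $\e$ it has a coordinate in $(-1/k,0)$, so it does not belong to $W$. All these points tend to $0$ as $k\to\infty$. By the claim, the cubes
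\[
\big(T^{\bm^k_\e}c(\theta^k)\big)_\e=\big(c(\theta^k+\bm^k_\e\alpha)\big)_\e\in\QQ(X)
\]
converge to $(x,\ldots,x,x')$, where $x(\bn)=x'(\bn)=1_W(\bn\alpha)$ for $\bn\neq 0$, while $x(0)=0$ and $x'(0)=1$. This cube and $x^{[d]}\in\QQ(X)$ differ in exactly one coordinate, so $X$ does not have the unique closing parallelepiped property.
\end{proof}

\end{document}
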